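\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\midr}{\operatorname{mid}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}

\begin{document}

\title{Conjugacy Theorems for \\ Integrally Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murota and Tamura asked for direct characterizations of the integral conjugates
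of integer-valued integrally convex, BS-convex, and UJ-convex functions.
This paper gives all three.
A function is the conjugate of an integrally convex function
if and only if an explicit cube-by-cube extension of it
has a descent property along $\{-1,0,+1\}$-vectors.
For indicator functions this property amounts to box-total dual integrality.
It can be tested on grids with denominators at most $n^{n/2}$,
and the constant $1/2$ in the exponent is best possible.
The conjugates of BS-convex functions are characterized by a single inequality
involving the median of three points,
and those of UJ-convex functions by an exchange axiom with a parity condition.
\end{abstract}

\section{Introduction}
\label{SCintro}

Conjugacy is an organizing principle of discrete convex analysis \cite{Mur03}.
The \emph{integral conjugate} of a function $f:\ZZ^n\to\ZZ\cup\{+\infty\}$ is
\[
 f^\bullet(p)=\sup\{\ip{p}{x}-f(x)\mid x\in\ZZ^n\}\qquad(p\in\ZZ^n).
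\]
Murota's conjugacy theorem says that this transformation interchanges
L$^\natural$-convex and M$^\natural$-convex functions,
two classes defined by independent axioms.

Both classes consist of integrally convex functions in the sense of
Favati--Tardella \cite{FT90}.
So do the classes of BS-convex and UJ-convex functions of Fujishige \cite{Fuj14}.
We write $\calF_{\rm IC}$, $\calF_{\rm BS}$, and $\calF_{\rm UJ}$ for the classes of
integer-valued integrally convex, BS-convex, and UJ-convex functions,
and put $\calF^\bullet=\{f^\bullet\mid f\in\calF\}$.
The class $\calF_{\rm IC}$ is not closed under conjugation \cite{MS01}.
Murota--Tamura \cite{MT20} proved that $f^{\bullet\bullet}=f$ for $f\in\calF_{\rm IC}$,
so that conjugation is a bijection from $\calF_{\rm IC}$ to $\calF_{\rm IC}^\bullet$.
They left two questions open.
\begin{itemize}
\item
Which condition on a function $g$ itself is equivalent to $g\in\calF_{\rm IC}^\bullet$?
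\item
Which conditions single out the subclasses $\calF_{\rm BS}^\bullet$ and $\calF_{\rm UJ}^\bullet$?
\end{itemize}
The class $\calF_{\rm IC}^\bullet$ later appeared in a Fenchel-type duality theorem
\cite{MT22}, where it is still described only through the conjugate.

For the first question we know of no earlier answer.
The closest results concern sets:
Cook \cite{Coo86} and Chervet--Grappe--Robert \cite{CGR21}
characterized box-TDI polyhedra through their normal cones and their dilations.
For the second question, conjugacy theorems are known on other domains.
Fujishige \cite{Fuj14} characterized BS-convex functions by their conjugates
on the real space, using simplicial divisions with half-integral vertices.
Iwamasa \cite{Iwa26} recently proved a conjugacy theorem for each classical root system,
between functions on the vertex set of the Coxeter complex and functions on the root lattice.
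Integrality there is defined relative to the root system,
and outside type~A it need not mean integer-valuedness.
In the questions above, both $f$ and $f^\bullet$ are integer-valued functions on $\ZZ^n$.

We answer both questions.
The answers use an extension $\hat g$ of $g$ to $\RR^n$,
given on each unit cube by the largest affine minorants of $g$ with integral slopes.
The results are as follows.
\begin{enumerate}
\item
A function $g$ belongs to $\calF_{\rm IC}^\bullet$ if and only if,
under each integral linear perturbation of $\hat g$,
every improving move can be replaced by an improving $\{-1,0,+1\}$-direction
with conforming signs (Theorem~\ref{THic}).
An equivalent condition is a cut condition for the minimizer sets of these perturbations.
The indicator functions in $\calF_{\rm IC}^\bullet$ are exactly those of box-TDI sets
(Corollary~\ref{COtdi}).

\item
This axiom refers to non-integral points, and we determine to what extent it must.
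Grids with denominators up to $n^{n/2}$ suffice,
whereas denominators up to $n^{(1/2-\varepsilon)n}$ do not (Theorem~\ref{THgrid}).

\item
The class $\calF_{\rm BS}^\bullet$ is characterized by a three-point analogue of
discrete midpoint convexity (Theorem~\ref{THbs}),
and $\calF_{\rm UJ}^\bullet$ by an exchange axiom (Theorem~\ref{THuj}).
We also obtain $\calF_{\rm BS}^\bullet\subseteq\calF_{\rm IC}$ and
$\calF_{\rm UJ}^\bullet\subseteq\calF_{\rm BS}$.
\end{enumerate}

Section~\ref{SCprelim} collects definitions and known facts.
The theorems are stated in Section~\ref{SCres} and proved in Section~\ref{SCproof}.
Section~\ref{SCconcl} points out what remains open.

\section{Integrally Convex Functions}
\label{SCprelim}

Throughout, a function on $\ZZ^n$ takes values in $\ZZ\cup\{+\infty\}$,
and its effective domain $\dom f=\{x\mid f(x)<+\infty\}$ is nonempty.
We put $f[-p](x)=f(x)-\ip{p}{x}$ and
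\[
 f^*(p)=\sup\{\ip{p}{x}-f(x)\mid x\in\ZZ^n\}\qquad(p\in\RR^n).
\]
For a function on $\RR^n$, the symbol $*$ denotes the usual convex conjugate.
The convex hull, indicator function, and support function of a set $S$ are
$\overline S$, $\delta_S$, and $\sigma_S$,
and $T_C(x)$ is the tangent cone of a polyhedron $C$ at $x$.
The $i$th unit vector is $e_i$.
For $u\in\RR^n$ let
\begin{align*}
 N(u)&=\{z\in\ZZ^n\mid \lfloor u\rfloor\le z\le\lceil u\rceil\},\\
 D(u)&=\{d\in\{-1,0,+1\}^n\mid d_i\in\{0,\operatorname{sign}u_i\}\ (i=1,\dots,n)\}.
\end{align*}
For $z\in\ZZ^n$ and small $\varepsilon>0$ we have $N(z+\varepsilon u)=z+D(u)$.

The \emph{local convex extension} $\tilde f(x)$ is the minimum of $\sum_y\lambda_yf(y)$
over all representations $x=\sum_y\lambda_yy$ as a convex combination of points of $N(x)$.
It is polyhedral on each closed unit cube, and hence lower semicontinuous.
The function $f$ is \emph{integrally convex} if $\tilde f$ is convex,
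and a set $S\subseteq\ZZ^n$ is integrally convex if $\delta_S$ is.

\begin{theorem}[\cite{FT90,MMTT19}]\label{THft}
{\rm (1)} If $\dom f$ is an integrally convex set, then $f$ is integrally convex
if and only if $2\tilde f((x+y)/2)\le f(x)+f(y)$ whenever $\|x-y\|_\infty=2$.

\noindent
{\rm (2)} If $f$ is integrally convex, $p\in\RR^n$, and $x\in\dom f$ minimizes $f[-p]$
over $x+\{-1,0,+1\}^n$, then $x$ minimizes $f[-p]$ over $\ZZ^n$.
\finbox
\end{theorem}

A polyhedron $C$ is \emph{box-integer} if its intersection with each bounded box with
integral bounds has only integral vertices.
Equivalently, every $y\in C$ lies in $\overline{C\cap N(y)}$.
The integrally convex sets are the sets of integer points of
nonempty box-integer polyhedra \cite{MT20,MT23}.
A \emph{box-TDI set} is the set of integer points of a nonempty integer box-TDI polyhedron.
We use box-total dual integrality only through the following theorem.

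\begin{theorem}[\cite{CGR21}]\label{THcgr}
An integer polyhedron $P$ is box-TDI if and only if $kP$ is box-integer
for every positive integer $k$.
\finbox
\end{theorem}

Let $\Phi=\{\pm e_i\}\cup\{\pm e_i\pm e_j\mid i\ne j\}$ and $\Phi(u)=\Phi\cap D(u)$.
A function is \emph{BS-convex} \cite{Fuj14} if it has a convex extension
whose affinity domains are integral bisubmodular polyhedra.
Such a function is integrally convex.
Bisubmodular polyhedra, possibly unbounded, are the polyhedra whose tangent cones
are generated by vectors of $\Phi$ \cite{AF96,Fuj14,Qi88}.
We therefore use the definition in this form:
$f$ is BS-convex if it is integrally convex and, for every $p\in\RR^n$,
each tangent cone of $\argmin\tilde f[-p]$ is generated by vectors of $\Phi$.

The \emph{Union Jack division} is the simplicial division of $\RR^n$ by the hyperplanes
\begin{equation}\label{ujhyp}
 x_i=k,\qquad x_i\pm x_j=2k\qquad(k\in\ZZ,\ i\ne j).
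\end{equation}
A function $f$ is \emph{UJ-convex} \cite{Fuj14} if its piecewise linear extension
over this division is convex.
That extension then equals $\tilde f$.

Finally, let $A$ be a matrix with rows in $\Phi$, and let $b$ and $c$ be integer vectors.
Then every nonempty face of $\{p\mid Ap\le b\}$ contains a half-integral vector,
and every vertex of $\{\lambda\ge0\mid A^\top\lambda=c\}$ is half-integral
(see \cite{AK06}).

\section{Results}
\label{SCres}

\subsection{Conjugates of integrally convex functions}
\label{SCresic}

For a function $g$ on $\ZZ^n$ we define its \emph{lower extension} by
\begin{equation}\label{hatdef}
 \hat g(p)=\sup_{x\in\ZZ^n}\ \min_{q\in N(p)}\{g(q)+\ip{x}{p-q}\}\qquad(p\in\RR^n).
\end{equation}
With $x\in\RR^n$ in place of $x\in\ZZ^n$, the formula gives $\tilde g(p)$
by linear programming duality.
The value $\hat g(p)$ depends only on the values of $g$ on $N(p)$.
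We have $\hat g=g$ on $\ZZ^n$ and
\begin{equation}\label{sandwich}
 \min_{q\in N(p)}g[-x](q)\le\hat g[-x](p)\le\tilde g[-x](p)
 \qquad(x\in\ZZ^n,\ p\in\RR^n).
\end{equation}
By a \emph{real box} we mean a product of nonempty closed intervals, possibly unbounded.

\begin{theorem}[Conjugacy for integrally convex functions]\label{THic}
For $g:\ZZ^n\to\ZZ\cup\{+\infty\}$ the following are equivalent.

{\rm (a)} $g\in\calF_{\rm IC}^\bullet$.

{\rm (b)} For any $x\in\ZZ^n$ and $p,q\in\dom\hat g$ with $\hat g[-x](q)<\hat g[-x](p)$,
there is $d\in D(q-p)$ such that
$\hat g[-x](p+\varepsilon d)<\hat g[-x](p)$ for all sufficiently small $\varepsilon>0$.

{\rm (c)} $\hat g$ is convex, and whenever $x\in\ZZ^n$ and the set $P(x)=\argmin\hat g[-x]$
is nonempty and disjoint from a real box $B$, there is $d\in\{-1,0,+1\}^n$ with
\[
 \sup_{p\in P(x)}\ip{d}{p}<\inf_{p\in B}\ip{d}{p}.
\]
If $g=f^\bullet$ with $f\in\calF_{\rm IC}$, then $\hat g=f^*$.
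\end{theorem}
\begin{proof}
See Section~\ref{SCproofic}.
\end{proof}

Condition (b) does not presuppose any convexity.
Its counterpart on the integer lattice is the following \emph{descent property},
modeled on the single improvement property of Gul--Stacchetti \cite{GS99}.
\begin{itemize}
\item[(D)]
For any $x\in\ZZ^n$ and $p,q\in\dom g$ with $g[-x](q)<g[-x](p)$,
there is $d\in D(q-p)$ such that $g[-x](p+d)<g[-x](p)$.
\end{itemize}

\begin{remark}\rm
A function is integrally convex if and only if (D) holds for all \emph{real} $x$
(Lemma~\ref{LMmult}).
Thus $\calF_{\rm IC}$ is described by descent at integral points under real perturbations,
and $\calF_{\rm IC}^\bullet$ by descent at real points under integral perturbations.
Condition (c) implies that every coordinate projection of $P(x)$ is described by
$\{-1,0,+1\}$-inequalities.
This is the phenomenon behind the Fourier--Motzkin arguments of \cite{MT20,MT22},
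and the implication (c)$\Rightarrow$(a) is a converse to them.
\finbox
\end{remark}

\begin{example}\rm\label{EXtetra}
Let $S=\{(1,1,0,0),(0,1,1,0),(1,0,1,0),(0,0,0,1)\}$ and $g=\delta_S$.
Property (D) holds trivially.
The function $\hat g$ is the indicator function of a tetrahedron
spanning the hyperplane $p_1+p_2+p_3+2p_4=2$.
Let $p$ be its barycenter, $q=p+\varepsilon(2,0,0,-1)$ with small $\varepsilon>0$, and $x=e_1$.
No nonzero vector of $D(q-p)$ is parallel to the hyperplane, so (b) fails.
This explains the observation of \cite{MS01,MT20} that $\delta_S^\bullet$ is not integrally convex.
\finbox
\end{example}

Non-integral points therefore cannot be dropped from (b).
To measure how many are needed, define
\[
 g_k(p)=k\,\hat g(p/k)\qquad(p\in\ZZ^n,\ k=1,2,\dots).
\]
These functions are integer-valued by Lemma~\ref{LMhat}, and $g_1=g$.

\begin{theorem}[Tests on grids]\label{THgrid}
\quad

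\noindent
{\rm (1)} We have $g\in\calF_{\rm IC}^\bullet$ if and only if $g_k$ satisfies {\rm (D)}
for every $k\le n^{n/2}$. In this case $g_k$ satisfies {\rm (D)} for all $k$.

\noindent
{\rm (2)} For every $\varepsilon>0$ and all sufficiently large $n$,
there is $g\notin\calF_{\rm IC}^\bullet$ such that $g_k$ satisfies {\rm (D)}
for every $k\le n^{(1/2-\varepsilon)n}$.
\end{theorem}
\begin{proof}
See Section~\ref{SCproofgrid}.
\end{proof}

Two consequences follow.
The first reduces membership in $\calF_{\rm IC}^\bullet$ to (D)
and a condition on set functions.

\begin{corollary}\label{COlocal}
We have $g\in\calF_{\rm IC}^\bullet$ if and only if $g$ satisfies {\rm (D)} and its restriction
to each unit cube meeting $\dom g$ belongs to $\calF_{\rm IC}^\bullet$.
\end{corollary}
\begin{proof}
The lower extension of a restriction is the restriction of $\hat g$,
and (b) is inherited by it.
Conversely, (D) makes $\hat g$ convex (Lemma~\ref{LMconj}).
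In (b) we may then move $q$ toward $p$ until the two points lie in a common unit cube.
\end{proof}

The second shows that Theorem~\ref{THic} extends box-total dual integrality
from sets to functions.
This special case can also be derived from Cook's theorem \cite{Coo86}.

\begin{corollary}\label{COtdi}
We have $\delta_S\in\calF_{\rm IC}^\bullet$ if and only if $S$ is a box-TDI set.
Hence an integrally convex set $S$ has an integrally convex conjugate $\delta_S^\bullet$
exactly when it is a box-TDI set.
\end{corollary}
\begin{proof}
The lower extension of an indicator function equals its local convex extension.
By Lemma~\ref{LMconj}, an indicator function thus satisfies (D) if and only if the set is
integrally convex.
Both conditions in the statement imply that $S$ is integrally convex.
Then $P=\overline S$ is an integer polyhedron, and $(\delta_S)_k$ is the indicator function
of $kP\cap\ZZ^n$. It satisfies (D) if and only if $kP$ is box-integer.
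Now apply Theorems \ref{THgrid}(1) and \ref{THcgr}.
\end{proof}

\subsection{Conjugates of BS-convex functions}
\label{SCresbs}

We first characterize BS-convexity itself.
The point of the next proposition is that, unlike for integral convexity,
integral perturbations suffice.

\begin{proposition}\label{PRbs}
For $f:\ZZ^n\to\ZZ\cup\{+\infty\}$ the following are equivalent.

{\rm (a)} $f$ is BS-convex.

{\rm (b)} For any $p\in\ZZ^n$ and $x,y\in\dom f$ with $f[-p](y)<f[-p](x)$,
there is $\alpha\in\Phi(y-x)$ such that $f[-p](x+\alpha)<f[-p](x)$.

{\rm (c)} For any $x,y\in\dom f$ there are $\alpha_1,\dots,\alpha_m\in\Phi(y-x)$,
not necessarily distinct, such that
\[
 \sum_{k=1}^m\alpha_k=2(y-x),\qquad
 \sum_{k=1}^m\bigl(f(x+\alpha_k)-f(x)\bigr)\le2\bigl(f(y)-f(x)\bigr).
\]
\end{proposition}
\begin{proof}
See Section~\ref{SCproofprop}.
\end{proof}

For indicator functions, (c) is an axiom of Iwamasa \cite{Iwa24}.
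For functions, \cite{Iwa26} gives a closely related characterization
by a tangent-cone property together with hole-freeness,
and \cite{CCLV25} gives a local characterization on $\{0,1\}^n$.

For $p,q,r\in\RR^n$ let $\med(p,q,r)$ be the componentwise median, and let
\[
 \midr(p,q,r)=\frac{\min(p,q,r)+\max(p,q,r)}{2}=\frac{p+q+r-\med(p,q,r)}{2},
\]
with componentwise minimum and maximum.

\begin{theorem}[Conjugacy for BS-convex functions]\label{THbs}
For $g:\ZZ^n\to\ZZ\cup\{+\infty\}$ the following are equivalent.

{\rm (a)} $g\in\calF_{\rm BS}^\bullet$.

{\rm (b)} For all $p,q,r\in\ZZ^n$,
\begin{equation}\label{medineq}
 g(p)+g(q)+g(r)\ge g(\med(p,q,r))+2\,\hat g(\midr(p,q,r)).
\end{equation}

{\rm (c)} $g$ satisfies {\rm (D)}, and $\argmin g[-x]$ is closed under $\med$
for every $x\in\ZZ^n$.
\end{theorem}

\begin{corollary}\label{CObsic}
The integral conjugate of an integer-valued BS-convex function is integrally convex.
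\end{corollary}

Both statements are proved in Section~\ref{SCproofbs}.
The role of the median parallels its role for integer solution sets of
two-variable inequalities \cite{JCC98,KMYY26}.

\begin{example}\rm
In (\ref{medineq}) we cannot replace $\hat g$ by $\tilde g$.
The function
\[
 g(p)=\max\{0,\ p_1+p_2-1,\ p_2+p_3-1,\ p_1+p_3-1\}
\]
is the conjugate of the BS-convex function in \cite[Example~3]{Fuj14}.
For the three unit vectors, the left-hand side of (\ref{medineq}) is $0$,
the median is the origin, and the midrange is $c=(1/2,1/2,1/2)$.
We have $\hat g(c)=0$, but $\tilde g(c)=1/4$.
\finbox
\end{example}

\subsection{Conjugates of UJ-convex functions}
\label{SCresuj}

Call $\alpha\in\Phi$ \emph{admissible} at $p\in\dom g$ if $p+\alpha\in\dom g$ and
either $\|\alpha\|_1=1$ or $g(p+\alpha)-g(p)$ is even.

\begin{theorem}[Conjugacy for UJ-convex functions]\label{THuj}
For $g:\ZZ^n\to\ZZ\cup\{+\infty\}$ the following are equivalent.

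{\rm (a)} $g\in\calF_{\rm UJ}^\bullet$.

{\rm (b)} For any $p,q\in\dom g$ there are $\alpha_1,\dots,\alpha_m\in\Phi(q-p)$,
all admissible at $p$ and not necessarily distinct, such that
\[
 \sum_{k=1}^m\alpha_k=2(q-p),\qquad
 \sum_{k=1}^m\bigl(g(p+\alpha_k)-g(p)\bigr)\le2\bigl(g(q)-g(p)\bigr).
\]

{\rm (c)} $g$ is BS-convex, and $g(p+s+t)-g(p)$ is even whenever
$s=\pm e_i$, $t=\pm e_j$, $i\ne j$, and $g(p)+g(p+s+t)<g(p+s)+g(p+t)$.
\end{theorem}
\begin{proof}
See Section~\ref{SCproofuj}.
\end{proof}

\section{Proofs}
\label{SCproof}

\subsection{Lemmas on the descent property}
\label{SCprooflem}

\begin{lemma}\label{LMhat}
Let $Q$ be a closed unit cube with integral vertices, and $V=Q\cap\dom g$.
Then $\hat g=+\infty$ on $Q\setminus\overline V$.
On $\overline V$ the supremum in {\rm (\ref{hatdef})} is attained,
and $\hat g$ is the maximum of finitely many affine functions with integer coefficients.
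\end{lemma}
\begin{proof}
For $p\in Q$, the set $N(p)$ is the vertex set of the smallest face of $Q$ containing $p$.
The components of $x$ normal to this face do not affect the terms in (\ref{hatdef}),
and they can make the corresponding terms for the other vertices of $Q$ arbitrarily large.
Hence
\[
 \hat g(p)=\sup\{\ip{x}{p}-t\mid (x,t)\in\ZZ^{n+1},\ \ip{x}{q}-t\le g(q)\ (q\in V)\}.
\]
A nonempty integer hull of a rational polyhedron is a polyhedron with the same recession cone
\cite[Section~16.2]{Sch86}. The claims follow.
\end{proof}

For integrally convex functions, the next two lemmas are essentially the duality and
biconjugacy theorems of \cite{MT22,MT20}.
We need them under the weaker hypothesis (D).
As in those papers, the proof treats one variable at a time.
A function $\Psi(q)=\sum_i\psi_i(q_i)$ is \emph{separable convex}
if each $\psi_i$ is a convex function on $\ZZ$.

\begin{lemma}\label{LMsep}
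Let $g$ satisfy {\rm (D)}, let $\Psi$ be separable convex,
and suppose that $\mu=\inf(g+\Psi)$ is finite.
Then $\mu=\min g[-x]+\min\Psi[+x]$ for some $x\in\ZZ^n$.
\end{lemma}
\begin{proof}
Adding a separable convex function $\Psi$ preserves (D).
Indeed, for $p,q\in\dom\Psi$ there is an affine function with integral slope
that agrees with $\Psi$ on $p+D(q-p)$ and does not exceed $\Psi$ at $q$.

We may assume that $0$ minimizes $g+\Psi$.
Fix $i$, let $G=g+\sum_{j\ne i}\psi_j$, and put
\[
 \varphi(t)=\min\{G(q)\mid q\in\{-1,0,+1\}^n,\ q_i=t\}\qquad(t=-1,0,+1).
\]
We claim that $\varphi(-1)+\varphi(1)\ge2\varphi(0)$.
Otherwise, after adding an integer multiple of $q_i$ to $G$,
we would have $\varphi(-1)=\varphi(0)>\varphi(1)$.
Apply (D) at a point attaining $\varphi(-1)$, toward a point attaining $\varphi(1)$.
This gives a point of $\{-1,0,+1\}^n$ with $i$th component $-1$ or $0$
and value less than $\varphi(0)$, a contradiction.

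Since $\varphi$ and $\psi_i$ are convex and their sum is minimized at $0$,
there is an integer $x_i$ with
\[
 \max\{\varphi(0)-\varphi(-1),\,\psi_i(0)-\psi_i(1)\}\le x_i\le
 \min\{\varphi(1)-\varphi(0),\,\psi_i(-1)-\psi_i(0)\}.
\]
Then $0$ minimizes $\psi_i(t)+x_it$.
Since $\varphi(0)=G(0)$, it also minimizes $G(q)-x_iq_i$ over $\{-1,0,+1\}^n$,
and hence over $\ZZ^n$ by (D).
Replace $\psi_i(t)$ by $-x_it$ and go on to the next index.
In the end $0$ minimizes both $g[-x]$ and $\Psi[+x]$.
\end{proof}

We shall use the following case repeatedly.
Let $B\subseteq\ZZ^n$ be a finite integer box, $p\in\ZZ^n$, and
$\Psi(q)=\max_{z\in B}\ip{z}{p-q}$.
Then $\inf\Psi[+x]$ equals $\ip{x}{p}$ for $x\in B$ and $-\infty$ for other $x\in\ZZ^n$.
So, if $g$ satisfies (D) and the left-hand side below is finite, then
\begin{equation}\label{boxdual}
 \inf_{q\in\ZZ^n}\Bigl\{g(q)+\max_{z\in B}\ip{z}{p-q}\Bigr\}=\ip{x}{p}-g^\bullet(x)
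 \quad\text{for some }x\in B.
\end{equation}

\begin{lemma}\label{LMconj}
The following are equivalent:
{\rm (i)} $g$ satisfies {\rm (D)};
{\rm (ii)} $2\hat g((p+q)/2)\le g(p)+g(q)$ for all $p,q\in\ZZ^n$;
{\rm (iii)} $\hat g$ is convex.
If they hold, then $f=g^\bullet$ also satisfies {\rm (D)}, $f^\bullet=g$, and $\hat g=f^*$.
\end{lemma}
\begin{proof}
Clearly (iii) implies (ii).
Assume (ii), and let $g[-x](q)<g[-x](p)<+\infty$.
By (\ref{sandwich}), some $r\in N((p+q)/2)$ has $g[-x](r)<g[-x](p)$.
We have $D(r-p)\subseteq D(q-p)$, and $\|r-p\|_\infty<\|q-p\|_\infty$
if $\|q-p\|_\infty\ge2$.
Repeating this step gives (i).

Assume (i), and put $f=g^\bullet$.
For $p\in\dom g$, Lemma~\ref{LMsep} with $\Psi=\delta_{\{p\}}$ gives $x\in\ZZ^n$
with $g(p)=\ip{x}{p}-f(x)$.
Hence $\dom f\ne\emptyset$ and $f^\bullet(p)=g(p)$.
For $p\in\ZZ^n\setminus\dom g$, take $x_0\in\dom f$ and
$\Psi(q)=K\|q-p\|_1-\ip{x_0}{q}$ with an integer $K>0$.
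The lemma gives $x$ with
\[
 K-f(x_0)\le\min(g+\Psi)\le-f(x)+\ip{x-x_0}{p}\le f^\bullet(p)-\ip{x_0}{p}.
\]
As $K$ is arbitrary, $f^\bullet(p)=+\infty$. Thus $f^\bullet=g$.

Next we show $\hat f=g^*$.
Each function $y\mapsto\ip{q}{y}-g(q)$ is a minorant of $f$ with integral slope,
so $\hat f\ge g^*$.
Conversely, let $y\in\dom g^*$ and $p\in\ZZ^n$, and use (\ref{boxdual}) with $B=N(y)$.
Its left-hand side is at least $\ip{y}{p}-g^*(y)$.
Hence some $x\in N(y)$ has $f(x)+\ip{p}{y-x}\le g^*(y)$.
As $p$ is arbitrary, $\hat f(y)\le g^*(y)$.

So $\hat f$ is convex, and $f$ satisfies (D).
The preceding paragraph, applied to $f$, gives $\hat g=f^*$, and (iii) follows.
\end{proof}

By (\ref{sandwich}), every integrally convex function satisfies (ii), and hence (D).

\begin{lemma}\label{LMcell}
Let $g$ satisfy {\rm (D)}, and put $f=g^\bullet$ and $h=\hat g$.
Then $h^*=f$ on $\ZZ^n$. For $p\in\dom h$, the subdifferential
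\[
 C(p)=\partial h(p)=\argmin h^*[-p]
\]
is a nonempty integer polyhedron, and $h(p+u)=h(p)+\sigma_{C(p)}(u)$ for all small $u$.
Every nonempty face of $C(p)$ is of the form $C(p')$.
\end{lemma}
\begin{proof}
On $\ZZ^n$ we have $f=g^\bullet\le h^*\le f$, because $h=f^*$ extends $g$.
By Lemmas \ref{LMhat} and \ref{LMconj},
$h$ is a rational polyhedral convex function on each bounded integral box.
Hence $C(p)$ is a nonempty rational polyhedron and the formula for $h(p+u)$ holds
\cite[Section~23]{Roc70}.
The face of $C(p)$ maximizing $\ip{u}{\cdot}$ is $C(p+\varepsilon u)$ for small $\varepsilon>0$.

It remains to find an integer point in each $C(p)$.
Let $x$ attain the supremum in (\ref{hatdef}).
Lemma~\ref{LMsep} with $\Psi=\delta_{N(p)}[-x]$ gives $x'\in\ZZ^n$ with
\[
 h(p)-\ip{x}{p}=-f(x')+\min_{q\in N(p)}\ip{x'-x}{q}\le-f(x')+\ip{x'-x}{p}.
\]
Since $h=f^*$, this shows $x'\in C(p)$.
\end{proof}

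\begin{lemma}\label{LMmult}
The following are equivalent:
{\rm (i)} $f$ is integrally convex;
{\rm (ii)} $f$ satisfies {\rm (D)} for all real perturbations;
{\rm (iii)} $kf$ satisfies {\rm (D)} for every positive integer $k\le n^{n/2}$.
\end{lemma}
\begin{proof}
The midpoint argument in Lemma~\ref{LMconj}, with $\tilde f$ as the extension,
shows that (i) implies (ii).
Condition (ii) gives (D) for all multiples $kf$.

Assume (iii).
By Lemma~\ref{LMhat}, $\dom\hat f=\dom\tilde f$.
This set is convex, so $\dom f$ is integrally convex.
Let $y,z\in\dom f$ with $\|y-z\|_\infty=2$, and put $m=(y+z)/2$.
After a translation, $N(m)=\{0,1\}^J$ with $|J|\le n-1$, and
\[
 \tilde f(m)=\max\{t+\ip{p}{m}\mid t\in\RR,\ p\in\RR^J,\
 t+\ip{p}{w}\le f(w)\ (w\in N(m))\}<+\infty .
\]
The constraint matrix has entries $0,1$ and at most $n$ columns.
By Cramer's rule and Hadamard's inequality,
some optimal solution has a common denominator $k\le n^{n/2}$.
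Then $k\tilde f(m)=\widehat{kf}(m)\le k(f(y)+f(z))/2$ by Lemma~\ref{LMconj}.
Theorem~\ref{THft}(1) gives (i).
\end{proof}

\subsection{Proof of Theorem~\ref{THic} for integrally convex functions}
\label{SCproofic}

Each of (a), (b), and (c) implies that $g$ satisfies (D).
For (a) and (c) this follows from Lemma~\ref{LMconj},
which also gives the last assertion of the theorem.
For (b), take $p$ and $q$ integral and apply (\ref{sandwich}) at $p+\varepsilon d$.

We may thus assume (D) and use the notation $f$, $h$, $C(p)$ of Lemma~\ref{LMcell}.
By Lemma~\ref{LMconj}, (a) means that $f$ is integrally convex.
We show that each of the three conditions is equivalent to
\begin{equation}\label{star}
 C(p)\text{ is box-integer for every }p\in\dom h.
\end{equation}

\medskip
Proof of (a)$\Leftrightarrow$(\ref{star}):
The function $F=h^*$ is the largest closed convex minorant of $f$, so $F\le\tilde f$.
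If $f$ is integrally convex, then $F=\tilde f$.
Each minimizer $y$ of $F[-p]$ is then a convex combination of minimizers in $N(y)$,
which is (\ref{star}).

Conversely, assume (\ref{star}).
A relative interior point $y$ of $\dom F$ lies in some $C(p)$.
It is a convex combination of points of $C(p)\cap N(y)$, and $F$ is affine on $C(p)$.
Hence $F(y)\ge\tilde f(y)$.
This inequality extends to all of $\dom F$,
because $F$ is continuous along segments starting in the relative interior
\cite[Theorem~7.5]{Roc70} and $\tilde f$ is lower semicontinuous.
Therefore $\tilde f=F$ is convex.

\medskip
Proof of (b)$\Leftrightarrow$(\ref{star}):
By Lemma~\ref{LMcell} and the convexity of $h$, condition (b) says that,
for every $C=C(p)$, $x\in\ZZ^n$, and $u\in\RR^n$,
\begin{equation}\label{hall}
 \sigma_C(u)<\ip{u}{x}\ \Longrightarrow\
 \sigma_C(d)\le\ip{d}{x}-1\ \text{ for some }d\in D(u).
\end{equation}
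Here we have used that $\sigma_C(d)$ is an integer when it is finite.

Suppose that $C$ is box-integer and $\sigma_C(u)<\ip{u}{x}$.
The indicator function of $S=C\cap\ZZ^n$ satisfies (D),
and $\max_{d\in D(u)}\ip{d}{x-y}\ge1$ for all $y\in S$.
Formula (\ref{boxdual}) for $\delta_S$ and $B=D(u)$ gives
$d\in D(u)$ with $\ip{d}{x}-\sigma_C(d)\ge1$.

Conversely, assume (\ref{hall}).
Suppose that the intersection of some $C(p)$ with a bounded integral box
has a vertex $v$ with $v_i\notin\ZZ$.
Let $C$ be the smallest face of $C(p)$ containing $v$.
By Lemma~\ref{LMcell}, (\ref{hall}) applies to $C$.
Put $J=\{j\mid v_j\in\ZZ\}$.
Since $v$ is in the relative interior of $C$ and is a vertex of the intersection,
we have $C\cap\{y\mid y_J=v_J\}=\{v\}$.
So $C$ is disjoint from $\{y\mid y_J=x_J,\ y_i\ge x_i\}$, where $x=\lceil v\rceil$.
Strict separation of these two polyhedra gives a vector $u$,
supported on $J\cup\{i\}$, with $u_i\ge0$ and $\sigma_C(u)<\ip{u}{x}$.
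The vector $d$ of (\ref{hall}) then satisfies
\[
 \ip{d}{x}-1\ge\sigma_C(d)\ge\ip{d}{v}=\ip{d}{x}-d_i(x_i-v_i)>\ip{d}{x}-1,
\]
a contradiction.

\medskip
Proof of (c)$\Leftrightarrow$(\ref{star}):
For $x\in\ZZ^n$ we have $x\in C(p)$ if and only if $p\in P(x)$.
In this case, by Lemma~\ref{LMcell}, a small vector $w$ has $p+w\in P(x)$
if and only if $\sigma_{C(p)}(w)=\ip{w}{x}$.
Taking polar cones, we obtain
\begin{equation}\label{polar}
 T_{C(p)}(x)=\text{the normal cone of }P(x)\text{ at }p.
\end{equation}

Assume (\ref{star}), and let a real box $B$ be disjoint from $P(x)\ne\emptyset$.
The set $P(x)=\{p\mid x\in\argmin f[-p]\}$ is a polyhedron by (a) and Theorem~\ref{THft}(2).
Choose $p\in P(x)$ and $b\in B$ at minimum Euclidean distance, and put $u=b-p$.
Then $u\in T_{C(p)}(x)$ by (\ref{polar}).
For small $\varepsilon>0$, the point $x+\varepsilon u$ is a convex combination of points
of $C(p)\cap(x+D(u))$.
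So $T_{C(p)}(x)$ contains a nonzero $d\in D(u)$,
and $p$ maximizes $\ip{d}{\cdot}$ over $P(x)$.
Since $b$ minimizes $\ip{u}{\cdot}$ over the box $B$, it also minimizes $\ip{d}{\cdot}$ there.
As $\ip{d}{b-p}>0$, condition (c) follows.

Conversely, assume (c), and let $P=P(x)\ne\emptyset$.
For $s\in\{-1,0,+1\}^n$, let $K$ be the cone generated by $D(s)$ and $K^\circ$ its polar.
If $q\notin P+K^\circ$, then the box $q-K^\circ$ is disjoint from $P$,
and the vector $d$ given by (c) must lie in $K$. Hence
\[
 P+K^\circ=\{q\mid\ip{d}{q}\le\sigma_P(d)\ (d\in D(s))\}.
\]
The normal cone of this polyhedron at $p\in P$ is generated by vectors of $D(s)$,
and it equals $T_{C(p)}(x)\cap K$ by (\ref{polar}).

Consider a slice $C'=C(p)\cap\{y\mid y_J=v_J\}$ with $v_J$ integral.
Its tangent cone at an integer point $x$ is the union of the cones
$T_{C(p)}(x)\cap K$ with $s_J=0$, so it is generated by $\{-1,0,+1\}$-vectors.
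We show by induction on $|J|$ that all slices are integer polyhedra.
The case $J=\emptyset$ is Lemma~\ref{LMcell}.
Suppose that $C'$ is an integer polyhedron, and let $H=\{y\mid y_i=k\}$ with $k\in\ZZ$.
A minimal face of $C'\cap H$ has the form $\operatorname{aff}(E)\cap H$,
where $E$ is the smallest face of $C'$ containing it.
Take an integer point $x\in E$. If $x\in H$, we are done.
Otherwise the cone $T_E(x)$, being a face of $T_{C'}(x)$,
contains a $\{-1,0,+1\}$-vector $d$ with $d_i\ne0$.
Then $x+(k-x_i)d_i\,d$ is an integer point of $\operatorname{aff}(E)\cap H$.
This completes the induction.

Finally, a vertex $v$ of the intersection of $C(p)$ with a bounded integral box
is a vertex of the slice with $J=\{j\mid v_j\in\ZZ\}$, and so is integral.
This proves (\ref{star}) and Theorem~\ref{THic}.

\subsection{Proof of Theorem~\ref{THgrid} about the grids}
\label{SCproofgrid}

Proof of (1):
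Both conditions imply (D) for $g$, so assume (D) and put $f=g^\bullet$.
Since $\hat g=f^*$, we have $g_k=(kf)^\bullet$. Moreover
\[
 kf(x)\ge g_k^\bullet(x)\ge\sup_{q\in\ZZ^n}\{\ip{kq}{x}-kg(q)\}=kf(x).
\]
By Lemma~\ref{LMconj}, $g_k$ satisfies (D) if and only if $kf$ does.
Now apply Lemma~\ref{LMmult}.

\medskip
Proof of (2):
Alon--Vu \cite{AV97} proved that the largest absolute value of an entry of the inverse of
an invertible $0,1$ matrix of order $n$ is $n^{(1/2+o(1))n}$.
So there is a $0,1$ matrix $M$ of order $n-2$ whose inverse has an entry
of absolute value $\chi=n^{(1/2+o(1))n}$.
With $\mathbf 1$ the all-one vector, let
\[
 A=\begin{pmatrix}1&\mathbf 1^\top\\ \mathbf 1&\mathbf 1\mathbf 1^\top-2M\end{pmatrix}.
\]
This is a $\pm1$ matrix of order $n-1$, and $-M^{-1}/2$ is a submatrix of $A^{-1}$.
Hence $v=A^{-1}b$ has $\|v\|_1\ge\chi/2$ for some $b\in\{-1,+1\}^{n-1}$.
By changing signs of columns of $A$ we may assume $v\ge0$.
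Let $s_1,\dots,s_{n-1}$ be the columns of $A$, and $s_0=-b$.
Up to scaling, $s_0+\sum_jv_js_j=0$ is the only linear relation among these vectors.
They are therefore distinct, and the origin is a convex combination of them in a unique way.
The coefficient of $s_0$ is $\lambda=1/(1+\|v\|_1)$, so $0<\lambda<2/\chi$.

In $\ZZ^n$ put $y=0$, $z=(2,1,\dots,1)$, and $w_j=(1,(\mathbf 1+s_j)/2)$ for $0\le j\le n-1$.
Define
\[
 f(w_0)=1,\qquad f(y)=f(z)=f(w_1)=\dots=f(w_{n-1})=0,
\]
and $f=+\infty$ elsewhere.
At $m=(y+z)/2$ we have $\tilde f(m)=\lambda>0$, so $f$ is not integrally convex.

Let $k\le\chi/4$.
The value $\widehat{kf}(m)$ is half-integral and at most $k\lambda<1/2$, so it is at most $0$.
Hence $kf$ satisfies the inequality in Lemma~\ref{LMconj}(ii) for the pair $y,z$.
All other pairs in $\dom f$ are at $\ell_\infty$-distance at most $1$,
and for them the inequality is trivial.
So $kf$ satisfies (D).
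For $g=f^\bullet$ we have $g^\bullet=f$ by Lemma~\ref{LMconj},
whence $g\notin\calF_{\rm IC}^\bullet$.
By the proof of (1), $g_k$ satisfies (D) for all $k\le\chi/4$.

\subsection{Proof of Proposition~\ref{PRbs} about BS-convexity}
\label{SCproofprop}

Proof of (a)$\Rightarrow$(b):
Put $u=y-x$.
The function $\tilde f$ is convex and locally polyhedral.
For small $\varepsilon>0$, a subgradient $p'$ at $x+\varepsilon u$ gives a set
$C=\argmin\tilde f[-p']$ that contains both $x$ and $x+\varepsilon u$.
Write $u=\sum\lambda_\alpha\alpha$ with $\alpha\in\Phi\cap T_C(x)$ and $\lambda_\alpha>0$,
so that $\sum\lambda_\alpha\|\alpha\|_1$ is minimum.
If two of these vectors had opposite signs in some component,
their sum would lie in $\{0\}\cup\Phi\cup2\Phi$, contradicting minimality.
So all of them are in $\Phi(u)$.
The function $\tilde f[-p]$ is affine on $C$ and decreases in the direction $u$.
It therefore decreases in one of the directions $\alpha$.
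Then some point of $x+D(\alpha)$ has a smaller value of $f[-p]$ than $x$, which gives (b).

\medskip
Proof of (b)$\Rightarrow$(c):
By reflecting coordinates we may assume $y\ge x$. The polyhedron
\[
 U=\{p\in\RR^n\mid\ip{p}{\alpha}\le f(x+\alpha)-f(x)\ (\alpha\in\Phi(y-x))\}
\]
is nonempty. It suffices to show $f[-p](y)\ge f[-p](x)$ for all $p\in U$.
Indeed, a half-integral optimal solution of the dual of
$\max\{\ip{p}{y-x}\mid p\in U\}$ then gives (c).
Since $U$ is the convex hull of its half-integral points, we may assume $2p\in\ZZ^n$.

Suppose that $f[-p](y)<f[-p](x)$.
Let $z$ be a minimal integer vector with $x\le z\le y$ and $f[-p](z)<f[-p](x)$,
and put $q=\lfloor p\rfloor$.
For $\alpha\in\Phi(z-x)$ we have $f[-p](z-\alpha)>f[-p](z)$ and $\ip{p-q}{\alpha}\le1$.
So $f[-q](z-\alpha)-f[-q](z)$ exceeds $-1$, and by integrality it is nonnegative.
By (b) at $z$ we obtain $f[-q](z)\le f[-q](x)$.

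If some index $i$ has $z_i>x_i$ and $p_i\notin\ZZ$, put $q'=q+e_i$ for one such $i$.
Otherwise put $q'=q$.
In both cases $f[-q'](z)<f[-q'](x)$.
On the other hand, for $\alpha\in\Phi(z-x)$ we have
\[
 \ip{q'}{\alpha}\le\ip{p}{\alpha}+\tfrac12\le f(x+\alpha)-f(x)+\tfrac12 ,
\]
and so $f[-q'](x+\alpha)\ge f[-q'](x)$ by integrality.
This contradicts (b) at $x$.

\medskip
Proof of (c)$\Rightarrow$(a):
Condition (c) is invariant under real linear perturbations.
It implies (D) for all of them, so $f$ is integrally convex by Lemma~\ref{LMmult}.
A nonempty set $C=\argmin\tilde f[-p]$ is an integer polyhedron by Lemma~\ref{LMcell}.
For integer points $x,y\in C$, the inequality in (c) forces $x+\alpha_k\in C$ for all $k$.
Hence $T_C(x)$ is generated by vectors of $\Phi$.
For any $w\in C$, let $E$ be the smallest face containing $w$, and take $x\in E\cap\ZZ^n$.
Then $T_C(w)=T_C(x)-T_E(x)$, and $T_E(x)$ is a face of $T_C(x)$.
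Since $\Phi=-\Phi$, the cone $T_C(w)$ is generated by vectors of $\Phi$ as well.

\subsection{Proof of Theorem~\ref{THbs} for BS-convex functions}
\label{SCproofbs}

Proof of (a)$\Rightarrow$(b):
Let $g=f^\bullet$ with $f\in\calF_{\rm BS}$.
Since $\hat g=f^*$, it suffices to prove for $h=f^*$ that
\begin{equation}\label{medreal}
 h(p)+h(q)+h(r)\ge h(\med(p,q,r))+2h(\midr(p,q,r)).
\end{equation}
The restrictions of $f$ to large bounded boxes are BS-convex by Proposition~\ref{PRbs},
and their conjugates increase pointwise to $h$.
So we may assume that $\dom f$ is finite.

Then $h$ is finite and piecewise linear.
At a generic point $p'$ of a wall between two regions of linearity,
the segment joining their gradients is $\argmin\tilde f[-p']$.
Hence the gradient jumps across the wall by a multiple of a vector of $\Phi$.
Given $a,b\in\RR^n$, almost every translate of the segment $[a,b]$
meets walls only at generic points and transversally.
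Therefore the convolution of $h$ with a smooth, compactly supported probability density
satisfies, for all $a$ and $b$,
\begin{equation}\label{gradcone}
 \nabla h(b)-\nabla h(a)\in\operatorname{cone}\{\alpha\in\Phi\mid\ip{\alpha}{b-a}>0\}.
\end{equation}
Such convolutions converge to $h$,
so we may assume that $h$ is smooth and satisfies (\ref{gradcone}).
If $b_i-a_i=\|b-a\|_\infty$, then every $\alpha$ in (\ref{gradcone}) has $\alpha_i\ge0$.
Thus
\begin{equation}\label{accretive}
 b_i-a_i=\|b-a\|_\infty\ \Longrightarrow\ \partial_ih(b)\ge\partial_ih(a).
\end{equation}

Let $m=\med(p,q,r)$ and $w=\max(p,q,r)-\min(p,q,r)$. For $t\ge0$ define
\[
 p_i(t)=m_i+\min\{1,t/w_i\}\,(p_i-m_i),
\]
with $p_i(t)=m_i$ if $w_i=0$, and define $q(t)$ and $r(t)$ likewise.
The median of these three points is $m$ for all $t$.
Their midrange is $c(t)=(p(t)+q(t)+r(t)-m)/2$,
and each of them is within $\ell_\infty$-distance $t/2$ of $c(t)$.

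Fix $t>0$ different from all $w_i$.
If $\dot p_i(t)\ne0$, then $t<w_i$ and $p_i\ne m_i$.
So $p_i(t)$ is the largest or the smallest of the three $i$th components,
and $p_i(t)-c_i(t)=\pm t/2$ with the sign of $\dot p_i(t)$.
By (\ref{accretive}),
\[
 \ip{\nabla h(p(t))-\nabla h(c(t))}{\dot p(t)}\ge0,
\]
and the same holds for $q(t)$ and $r(t)$.
The sum of these three quantities is the derivative of
$h(p(t))+h(q(t))+h(r(t))-2h(c(t))$, which is therefore nondecreasing.
Comparing $t=0$ with $t=\|w\|_\infty$ gives (\ref{medreal}).

\medskip
Proof of (b)$\Rightarrow$(c):
For $r=q\in\dom g$, inequality (\ref{medineq}) is the one in Lemma~\ref{LMconj}(ii).
So $g$ satisfies (D).
Inequality (\ref{medineq}) also holds for $g[-x]$ with $x\in\ZZ^n$,
and $\hat g[-x]\ge\inf g[-x]$ by (\ref{sandwich}).
Hence the median of three minimizers of $g[-x]$ is a minimizer.

\medskip
Proof of (c)$\Rightarrow$(a):
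Put $f=g^\bullet$, so that $g=f^\bullet$ by Lemma~\ref{LMconj}.
We verify condition (b) of Proposition~\ref{PRbs}.
Let $p\in\ZZ^n$ and $x,y\in\dom f$ with $f[-p](y)<f[-p](x)$.
By reflecting coordinates we may assume $y\ge x$.
The set $M=\argmin g[-x]$ is nonempty, and the minimum value is $-f(x)$.
Every $q\in M$ satisfies
\[
 \ip{q}{y-x}\le f(y)-f(x)<\ip{p}{y-x}.
\]
So there is a set $J\subseteq\{i\mid y_i>x_i\}$ such that no $q\in M$ has $q_J\ge p_J$.
Choose $J$ minimal.

We claim $|J|\le2$, by the usual argument for majority operations \cite{JCC98}.
For each $j\in J$, some point of $M$ satisfies $q_i\ge p_i$ for all $i\in J\setminus\{j\}$.
The median of such points for three distinct indices would lie in $M$ and have $q_J\ge p_J$.

Let $B$ be the set of $0,1$ vectors supported on $J$.
Distinguishing $q\in M$ from $q\notin M$, we see that
\[
 g[-x](q)+\max_{\alpha\in B}\ip{\alpha}{p-q}\ge1-f(x)\qquad(q\in\ZZ^n).
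\]
Formula (\ref{boxdual}) for $g[-x]$ gives $\alpha\in B$ with
$\ip{\alpha}{p}-f(x+\alpha)\ge1-f(x)$.
Then $\alpha\in\Phi(y-x)$ and $f[-p](x+\alpha)<f[-p](x)$, as required.

\medskip
Proof of Corollary~\ref{CObsic}:
For $p,q\in\ZZ^n$, let $v$ be $(q-p)/2$ rounded componentwise toward zero,
and put $u=q-p-v$.
Each of $u$ and $v$ arises by applying an odd nondecreasing function
to the components of $q-p$.
So, for $\alpha\in\Phi$, the inequality $\ip{\alpha}{u}>0$ implies $\ip{\alpha}{v}\ge0$.
For smooth $h$ satisfying (\ref{gradcone}) we get
\[
 h(q)-h(p+u)-h(p+v)+h(p)
 =\int_0^1\ip{\nabla h(p+u+tv)-\nabla h(p+tv)}{v}\,dt\ge0 .
\]
The same approximations as above give $g(p)+g(q)\ge g(p+v)+g(q-v)$
for $g\in\calF_{\rm BS}^\bullet$.
This is directed discrete midpoint convexity, which implies integral convexity \cite{TT21}.

\subsection{Proof of Theorem~\ref{THuj} for UJ-convex functions}
\label{SCproofuj}

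Proof of (a)$\Rightarrow$(c):
Let $g=f^\bullet$ with $f\in\calF_{\rm UJ}$.
Then $f$ and $g$ satisfy (D), and $f=g^\bullet$.
A nonempty set $\argmin\tilde f[-p]$ is a polyhedron and a union of simplices
of the Union Jack division.
Its affine hull and those of its facets are intersections of hyperplanes (\ref{ujhyp}),
so it is described by inequalities in at most two variables.
Each such inequality is preserved by $\med$.
Theorem~\ref{THbs}, applied to $f$, shows that $f\in\calF_{\rm BS}^\bullet$.
By biconjugacy, $g$ is BS-convex.

Now suppose $g(p)+g(p+s+t)<g(p+s)+g(p+t)$.
Put $p'=p+s+t$, $\gamma=g(p')-g(p)$, and $Q=\{p,p+s,p+t,p'\}$.
Choose an integer $k$ with
\[
 \gamma+1-(g(p+t)-g(p))\le k\le g(p+s)-g(p).
\]
Let $l\in\{k,k-1\}$, and let $x_0\in\ZZ^n$ satisfy $\ip{x_0}{s}=l$ and $\ip{x_0}{t}=\gamma-l$.
Then $p$ and $p'$ both minimize $g[-x_0]$ over $Q$.
Lemma~\ref{LMsep} with $\Psi=\delta_Q[-x_0]$ gives $x^l\in\ZZ^n$ such that $p$ and $p'$
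minimize $g[-x^l]$ over $\ZZ^n$ and minimize $\ip{x^l-x_0}{\cdot}$ over $Q$.
As $p$ and $p'$ are opposite corners of $Q$, the latter function is constant on $Q$.
So $\ip{x^l}{s}=l$ and $\ip{x^l}{t}=\gamma-l$.

The points $x^k$ and $x^{k-1}$ minimize both $f[-p]$ and $f[-p']$.
Their midpoint $w$ minimizes both $\tilde f[-p]$ and $\tilde f[-p']$,
and $w_i,w_j\notin\ZZ$.
Let $z$ and $z'$ be obtained from $w$ by rounding each non-integral component
to the nearest even and the nearest odd integer, respectively.
The segment $[z,z']$ is an edge of the Union Jack division with midpoint $w$.
Hence $z$ also minimizes both $f[-p]$ and $f[-p']$.
It follows that $\gamma=\ip{p'-p}{z}=\pm z_i\pm z_j$ is even.

\medskip
Proof of (c)$\Rightarrow$(b):
Take $\alpha_1,\dots,\alpha_m$ from Proposition~\ref{PRbs}(c).
If $\alpha_k=s+t$ is not admissible at $p$, then $g(p+s)+g(p+t)\le g(p)+g(p+s+t)$.
We can therefore replace $\alpha_k$ by the two vectors $s$ and $t$.

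\medskip
Proof of (b)$\Rightarrow$(a):
Condition (b) implies (D).
By Lemma~\ref{LMconj}, $f=g^\bullet$ satisfies (D), $g=f^\bullet$, and $\hat f=g^*$.
For $p\in\dom g$, the function $g^*$ is affine on
$U(p)=\{x\in\RR^n\mid p\in\argmin g[-x]\}$.
By (b),
\[
 U(p)=\{x\in\RR^n\mid\ip{x}{\alpha}\le g(p+\alpha)-g(p)
 \text{ for all }\alpha\text{ admissible at }p\}.
\]
These half-spaces are bounded by hyperplanes (\ref{ujhyp}),
so $U(p)$ is a union of simplices of the Union Jack division.
By Lemma~\ref{LMcell} applied to $f$, the function $g^*$ has an integral subgradient
at each point of its domain. Thus the sets $U(p)$ cover $\dom g^*$.

If the relative interior of a simplex meets $\dom g^*$,
then the simplex lies in some $U(p)$, and $g^*$ is affine on it.
Otherwise $g^*=+\infty$ on its relative interior and, by convexity, at one of its vertices.
So the convex function $g^*$ is the piecewise linear extension of $f$,
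and $f$ is UJ-convex.

\section{Concluding Remarks}
\label{SCconcl}

Theorems \ref{THic}, \ref{THbs}, and \ref{THuj}, together with the biconjugacy of \cite{MT20},
give conjugacy theorems for $\calF_{\rm IC}$, $\calF_{\rm BS}$, and $\calF_{\rm UJ}$
in which each side has an axiom of its own.
The axiom for $\calF_{\rm UJ}^\bullet$ involves only integral points,
and inequality (\ref{medineq}) for $\calF_{\rm BS}^\bullet$ involves half-integral points.
The descent axiom for $\calF_{\rm IC}^\bullet$ needs denominators $n^{(1/2+o(1))n}$.
This lower bound concerns the descent test only and does not exclude axioms of another kind.

We have treated integer-valued functions, as in the original questions.
The complexity of deciding $g\in\calF_{\rm IC}^\bullet$ from a table of values remains open.
By Corollary~\ref{COlocal}, the essential case is that of set functions.

\begin{thebibliography}{99}

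\bibitem{AV97}
N. Alon and V. H. Vu:
Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs.
J. Combin. Theory Ser. A 79 (1997), 133--160.

\bibitem{AF96}
K. Ando and S. Fujishige:
On structures of bisubmodular polyhedra.
Math. Program. 74 (1996), 293--317.

\bibitem{AK06}
G. Appa and B. Kotnyek:
A bidirected generalization of network matrices.
Networks 47 (2006), 185--198.

\bibitem{CGR21}
P. Chervet, R. Grappe, and L.-H. Robert:
Box-total dual integrality, box-integrality, and equimodular matrices.
Math. Program. 188 (2021), 319--349.

\bibitem{CCLV25}
N. Cheung, T. Chin, G. Liu, and C. Vinzant:
Valuated delta matroids and principal minors of Hermitian matrices.
arXiv:2507.16275 (2025).

\bibitem{Coo86}
W. Cook:
On box totally dual integral polyhedra.
Math. Program. 34 (1986), 48--61.

\bibitem{FT90}
P. Favati and F. Tardella:
Convexity in nonlinear integer programming.
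Ricerca Operativa 53 (1990), 3--44.

\bibitem{Fuj14}
S. Fujishige:
Bisubmodular polyhedra, simplicial divisions, and discrete convexity.
Discrete Optim. 12 (2014), 115--120.

\bibitem{GS99}
F. Gul and E. Stacchetti:
Walrasian equilibrium with gross substitutes.
J. Econom. Theory 87 (1999), 95--124.

\bibitem{Iwa24}
Y. Iwamasa:
Characterizations of the set of integer points in an integral bisubmodular polyhedron.
Discrete Math. 347 (2024); arXiv:2303.06320.

\bibitem{Iwa26}
Y. Iwamasa:
Towards discrete convex analysis over classical root systems.
arXiv:2608.16090 (2026).

\bibitem{JCC98}
P. Jeavons, D. Cohen, and M. C. Cooper:
Constraints, consistency and closure.
Artificial Intelligence 101 (1998), 251--265.

\bibitem{KMYY26}
K. Kimura, K. Makino, S. Yamada, and R. Yoshizumi:
UTVPI-representable integer point sets: discrete convexity, polymorphisms, and pairwise closure.
arXiv:2608.24078 (2026).

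\bibitem{MMTT19}
S. Moriguchi, K. Murota, A. Tamura, and F. Tardella:
Scaling, proximity, and optimization of integrally convex functions.
Math. Program. 175 (2019), 119--154.

\bibitem{Mur03}
K. Murota:
Discrete Convex Analysis. SIAM, 2003.

\bibitem{MS01}
K. Murota and A. Shioura:
Relationship of M-/L-convex functions with discrete convex functions by Miller and Favati--Tardella.
Discrete Appl. Math. 115 (2001), 151--176.

\bibitem{MT20}
K. Murota and A. Tamura:
Integrality of subgradients and biconjugates of integrally convex functions.
Optim. Lett. 14 (2020), 195--208; arXiv:1806.00992.

\bibitem{MT22}
K. Murota and A. Tamura:
Discrete Fenchel duality for a pair of integrally convex and separable convex functions.
Japan J. Indust. Appl. Math. 39 (2022), 599--630.

\bibitem{MT23}
K. Murota and A. Tamura:
Recent progress on integrally convex functions.
Japan J. Indust. Appl. Math. 40 (2023), 1445--1499.

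\bibitem{Qi88}
L. Qi:
Directed submodularity, ditroids and directed submodular flows.
Math. Program. 42 (1988), 579--599.

\bibitem{Roc70}
R. T. Rockafellar:
Convex Analysis. Princeton University Press, 1970.

\bibitem{Sch86}
A. Schrijver:
Theory of Linear and Integer Programming. Wiley, 1986.

\bibitem{TT21}
A. Tamura and K. Tsurumi:
Directed discrete midpoint convexity.
Japan J. Indust. Appl. Math. 38 (2021), 1--37.

\end{thebibliography}

\end{document}
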